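\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Global asymptotics for crystal dislocation models]{Global asymptotics and optimal relaxation rates\\ for crystal dislocation models}
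\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional evolutionary Peierls-Nabarro equation, with diffusion of order $2s\in(0,2)$ and a periodic multi-well potential. For even potentials, Cozzi, D\'avila, and del Pino built particular solutions made of $N\ge2$ repelling dislocations, and proved their stability under small odd perturbations when $s>1/2$. We show that every bounded solution that connects the wells $0$ and $N$ behaves in this way, for all $s\in(0,1)$ and with no symmetry or smallness assumption. We compute the second term in the expansion of the dislocation points. We also prove that any two such solutions approach each other up to a translation, and we find the optimal rate.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
The theory of Peierls and Nabarro \cite{P40,N47} explains slip in a crystal as a competition between long-range elastic forces and a periodic misfit energy. Its time-dependent version, which for $s=1/2$ goes back to \cite{MBW98}, is the equation
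\begin{equation}\label{eq}
\partial_t u+(-\Delta)^s u+W'(u)=0\quad\mbox{in }\R\times(0,+\infty).
\end{equation}
Here $s\in(0,1)$, the fractional Laplacian is normalized as
$$
(-\Delta)^s v(x):=\mathrm{P.V.}\int_\R\frac{v(x)-v(y)}{|x-y|^{1+2s}}\,dy,
$$
and the potential satisfies
\begin{equation}\label{W}
W\in C^4(\R),\quad W(\cdot+1)=W,\quad W>0\mbox{ in }(0,1),\quad W(0)=0,\quad W''(0)>0.
\end{equation}
We call $W$ \emph{even} if $W(r)=W(1-r)$. This is not assumed unless we say so.

A single dislocation is described by the \emph{layer solution} $w$, the unique increasing stationary solution of \eqref{eq} with $w(-\infty)=0$, $w(0)=1/2$, and $w(+\infty)=1$. By \cite{CS05,PSV13,CS15}, it exists, it has two bounded continuous derivatives, and
\begin{equation}\label{wdecay}
0<w'(x)\le C(1+|x|)^{-1-2s}.
\end{equation}
The global stability of a single front was proved by Fife \& McLeod \cite{FM77} for classical diffusion. It was extended to nonlocal equations in \cite{C97,AK15,J18,GL20}, among other works.

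Several equally oriented dislocations repel each other. Gonz\'alez \& Monneau \cite{GM12}, Dipierro, Palatucci \& Valdinoci \cite{DPV15}, and Dipierro, Figalli \& Valdinoci \cite{DFV14} showed that, in a large-scale limit and for well-prepared data, their positions follow the system
\begin{equation}\label{ode}
\dot\xi=\gamma\,\sigma(\xi),\qquad \sigma_i(\xi):=\frac1{2s}\sum_{j\ne i}\frac{\sgn(\xi_i-\xi_j)}{|\xi_i-\xi_j|^{2s}},\qquad\gamma:=\|w'\|_{L^2(\R)}^{-2}.
\end{equation}
See \cite{PV15,vMP22} for collisions and \cite{PV17} for the behavior of the rescaled solutions at later times. By \cite[Proposition~4.1]{CDP20}, there is exactly one vector $\beta$ with $\beta_1<\dots<\beta_N$ for which $t^{1/(1+2s)}\beta$ solves \eqref{ode}, and it satisfies $\beta_i=-\beta_{N+1-i}$.

The work closest to ours is that of Cozzi, D\'avila \& del Pino \cite{CDP20}. For even $W\in C^{4,1}$, their Theorem~1.1 produces a solution of the form
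\begin{equation}\label{dec}
u(x,t)=\sum_{i=1}^N w(x-\xi_i(t))+\psi(x,t),
\end{equation}
where $|\psi|\le C\min\{t^{-2s/(1+2s)},|x|^{-2s}\}$ and $h(t):=\xi(t)-t^{1/(1+2s)}\beta$ is $o(t^{1/(1+2s)})$. When $s>1/2$, they prove that $h(t)\to0$ and that this solution attracts its small odd perturbations. Their analysis does not cover general initial data, non-even potentials, or stability for $s\le1/2$, and it does not decide whether $h$ is bounded for $s\le1/2$. We settle all of these points.

Let $r_-<0<r_+$ be the zeros of $W'$ adjacent to $0$. Thus $(r_-,r_+)$ is the basin of attraction of $0$ for $\dot y=-W'(y)$. Given $N\ge2$, we say that $u_0\in L^\infty(\R)$ is \emph{admissible} if there are a compact interval $J\subset(r_-,r_+)$ and a number $M$ such that
$$
u_0(x)\in J\ \mbox{ for a.e. }x<-M,\qquad u_0(x)-N\in J\ \mbox{ for a.e. }x>M.
$$
Nothing is required on $[-M,M]$, where $u_0$ may contain any number of dislocations of either orientation. Our first theorem describes all the corresponding solutions.

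\begin{theorem}\label{thm1}
Let $s\in(0,1)$, let $W$ satisfy \eqref{W}, and let $N\ge2$. Let $u$ solve \eqref{eq} with an admissible initial datum. Then, for large $t$, $u$ has the form \eqref{dec} with $\xi$ of class $C^1$ and
\begin{equation}\label{psibound}
|\psi(x,t)|\le C\min\Big\{t^{-\frac{2s}{1+2s}},|x|^{-2s}\Big\}+Ce^{-W''(0)t/2}.
\end{equation}
Moreover, there is $c\in\R$ such that, as $t\to+\infty$,
\begin{alignat}{2}
\xi_i(t)&=\beta_i\,t^{\frac1{1+2s}}+c+\big(\kappa_i+o(1)\big)\,t^{\frac{1-2s}{1+2s}}&\qquad&\mbox{if }s\ne1/2,\label{exp1}\\
\xi_i(t)&=\beta_i\sqrt t+\frac{\chi(N-1)}4\log t+c+\frac{\chi\beta_i^2}{4\gamma}+o(1)&&\mbox{if }s=1/2.\label{exp2}
\end{alignat}
The constants $\chi\in\R$ and $\kappa\in\R^N$ are given by \eqref{chi} and \eqref{kappa}, and do not depend on $u$. One has $\kappa\cdot\beta\ne0$ for every $W$ and every $s\neq1/2$, and $\chi=0$ if $W$ is even.
\end{theorem}

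The last term in \eqref{psibound} is absent when the datum is a sum of well-separated layers, which is the case of \cite[Theorem~1.1]{CDP20}. Since $u$ determines the points $\xi_i$ up to $o(1)$, the theorem gives a sharp threshold for $h$. If $s<1/2$, then $|h(t)|$ always grows exactly like $t^{(1-2s)/(1+2s)}$. If $s>1/2$, or if $s=1/2$ and $W$ is even, then all the $h_i$ converge to one constant. For $s=1/2$, the logarithmic drift in \eqref{exp2} does occur for some smooth potentials, as shown in Appendix~\ref{app}.

Although $h$ may be unbounded, its unbounded part is the same for all solutions. To state this precisely, define the symmetric matrix $\M$ by
\begin{equation}\label{M}
(\M q)_i:=\gamma\sum_{j\ne i}\frac{q_i-q_j}{|\beta_i-\beta_j|^{1+2s}}.
\end{equation}
We will see that its eigenvalues are $0=\lambda_0<\lambda_1=\frac{2s}{1+2s}<\lambda_2\le\dots\le\lambda_{N-1}$.

\begin{theorem}\label{thm2}
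Let $s$, $W$, and $N$ be as in Theorem~\ref{thm1}, and let $u$ and $\widetilde u$ solve \eqref{eq} with admissible initial data. There are unique $x_0,t_0\in\R$ such that, for some $C,\nu>0$ and all large $t$,
\begin{equation}\label{rate}
\|\widetilde u(\cdot,t)-u(\cdot-x_0,t-t_0)\|_{L^\infty(\R)}\le
\begin{cases}Ce^{-\nu t}&\mbox{if }N=2,\\ Ct^{-\lambda_2}&\mbox{if }N\ge3.\end{cases}
\end{equation}
In particular,
\begin{equation}\label{rate1}
\lim_{t\to+\infty}t^{\frac{2s}{1+2s}}\,\|\widetilde u(\cdot,t)-u(\cdot-x_0,t)\|_{L^\infty(\R)}=\frac{\beta_N\|w'\|_{L^\infty(\R)}}{1+2s}\,|t_0|.
\end{equation}
If $N\ge3$, then for every $u$ there is $\widetilde u$ for which the left-hand side of \eqref{rate} is at least $t^{-\lambda_2}/C$ for all large $t$.
\end{theorem}

If $W$ is even and both $u-N/2$ and $\widetilde u-N/2$ are odd in $x$, uniqueness forces $x_0=0$. Hence the stability result \cite[Theorem~1.2]{CDP20} holds for every $s\in(0,1)$, for odd perturbations of any size, and with an optimal rate.

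\begin{remark}
Admissibility cannot be relaxed among data that have limits at $\pm\infty$. Indeed, these limits evolve by $\dot y=-W'(y)$ (see Section~\ref{sec:global}), so \eqref{dec} with $\|\psi(\cdot,t)\|_{L^\infty}\to0$ forces them to lie in the basins of $0$ and $N$. For classical diffusion, general convergence results toward stacked fronts are due to Pol\'a\v{c}ik \cite{Po20} and Risler \cite{R16}. They rely on intersection numbers and on energy estimates, respectively. We use neither.
\end{remark}

We briefly describe the method. Near a sum of well-separated layers we use the orthogonality conditions of \cite{CDP20}, but we estimate a given solution forward in time instead of constructing one by a fixed point. This needs no symmetry. It provides an increasing solution $U$, which then plays the part of the traveling wave in the barriers of \cite{FM77}. Every admissible solution gets trapped between two translates of $U$, and a Liouville theorem in the spirit of \cite{BH07} brings it close to a sum of layers. To prove Theorem~\ref{thm2}, we join $u$ to $\widetilde u$ by a curve of solutions. The derivative along the curve solves the linearized equation exactly. We measure it against the exact solution $\partial_xu$, and this cancels the errors that would otherwise hide the coupling between the layers, which is only of order $1/t$.

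The paper has the following plan. Section~\ref{sec:not} fixes the notation and Section~\ref{sec:out} reduces Theorem~\ref{thm1} to three propositions. Sections~\ref{sec:ode}--\ref{sec:layer} collect tools on system \eqref{ode}, on linear equations, and on the tails of $w$. The three propositions are proved in Sections~\ref{sec:local}--\ref{sec:second}, and Theorem~\ref{thm2} in Section~\ref{sec:stab}.

\section{Notation}\label{sec:not}

\noindent
We write $L:=(-\Delta)^s$, $f:=W'$, $\alpha:=W''(0)$, $\mu:=\alpha/2$, and $\LL:=L+f'(w)$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ stand for the $L^\infty(\R)$ norm and the $L^2(\R)$ pairing. We denote by $H$ the Heaviside function and by $\ind_J$ the indicator function of a set $J$. For $q\in\R^N$, $\bar q$ is the mean of its entries and $q^\perp:=q-\bar q\,\one$, where $\one:=(1,\dots,1)$. The constants $C,c,\nu>0$ may change from line to line.

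\subsection{Exponents and weights}
Set
$$
\omega:=\frac1{1+2s},\qquad\lambda_1:=2s\omega=1-\omega,\qquad\theta:=\omega-\lambda_1,\qquad\delta:=\frac{\min\{s,1-s\}}2,\qquad\epsilon:=\omega\delta,
$$
and let $\rho(x):=(1+|x|)^{-1-2s}$ and $\Theta(x):=(1+|x|)^{-2s}$. Splitting the integrals at $|y-d|=|d|/2$, we find
\begin{equation}\label{conv}
\rho*\rho\le C\rho,\qquad\rho*\Theta\le C\Theta,\qquad(\rho*\Theta^2)(d)\le C(1+|d|)^{-2s-\delta}.
\end{equation}

\subsection{Sums of layers}
For $\xi\in\R^N$ with increasing entries, let $\ell=\ell(\xi):=\min_i(\xi_{i+1}-\xi_i)$. We denote by $w_i,Z_i,H_i,\rho_i,\Theta_i$ the translates by $\xi_i$ of $w,w',H,\rho,\Theta$, and by $I_i$ the interval of points that are closer to $\xi_i$ than to the other $\xi_j$. We put $z_\xi:=\sum_iw_i$ and $A_{ij}:=\la Z_i,Z_j\ra$. Then $A_{ii}=\gamma^{-1}$ and $A_{ij}=O(\ell^{-1-2s})$ for $i\ne j$. Let
$$
\OO_\eta:=\big\{\phi\in L^\infty(\R):\ \|\phi-z_{\hat\xi}\|<\eta\mbox{ for some }\hat\xi\mbox{ with }\ell(\hat\xi)>1/\eta\big\}.
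$$
For $\phi\in\OO_\eta$, the map $\xi\mapsto(\la\phi-z_\xi,Z_i\ra)_i$ has Jacobian $A_{ij}-\delta_{ij}\la\phi-z_\xi,Z_i'\ra=\gamma^{-1}\delta_{ij}+O(\eta+|\xi-\hat\xi|)$, because $w''\in L^1$ (Lemma~\ref{lem:w}). If $\eta$ is small, this map therefore has a unique zero $\xi[\phi]$ in a fixed neighborhood of $\hat\xi$, and $|\xi[\phi]-\hat\xi|\le C\eta$. Any two choices of $\hat\xi$ are close to each other, so $\xi[\phi]$ is a well-defined $C^1$ function of $\phi$. Whenever $u(t):=u(\cdot,t)$ lies in such a set, we take $\xi(t):=\xi[u(t)]$ and $\psi:=u-z_\xi$, so that
\begin{equation}\label{orth}
\la\psi,Z_i\ra=0\quad\mbox{for }i=1,\dots,N.
\end{equation}

\subsection{The constants of the expansion}
The function $g_0:=\gamma w'+f'(w)/\alpha-1$ is orthogonal to $w'$. By Lemma~\ref{lem:semi}, $\zeta:=\int_0^\infty e^{-\tau\LL}g_0\,d\tau$ is thus a bounded solution of $\LL\zeta=g_0$. It is essentially the corrector of \cite{GM12}. Define
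\begin{equation}\label{chi}
\chi:=\gamma\la\zeta,w''\ra+\frac12\int_\R f''(w)\Big(\zeta-\frac1\alpha\Big)^2w'\,dx,\qquad b_s:=\frac{2\pi\,\Gamma(1+4s)\cot(\pi s)}{\Gamma(1+2s)^2}.
\end{equation}
If $W$ is even, then $w'$ and $\zeta$ are even while $w''$ and $f''(w)$ are odd, so $\chi=0$. Finally, let
\begin{equation}\label{kappa}
\Upsilon_i:=\frac{\chi\omega^2}\gamma\beta_i^2-\frac{\gamma b_s}{4s\alpha}\sum_{j\ne i}\frac{\sgn(\beta_i-\beta_j)}{|\beta_i-\beta_j|^{4s}},\qquad\kappa:=(\theta+\M)^{-1}\Upsilon\quad\mbox{if }s\ne1/2.
\end{equation}
The inverse exists by Lemma~\ref{lem:spec}, since $\theta\ne0$ and $\theta+\lambda_1=\omega>0$.

\section{Outline of the proof of Theorem~\ref{thm1}}\label{sec:out}

\noindent
The first ingredient describes the solutions that start near a sum of layers. We write $C^2_b$ for the functions that are bounded and continuous together with their first two derivatives.

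\begin{proposition}\label{prop:local}
There is $\eta_0>0$ with the following property. If $u_0\in\OO_{\eta_0}\cap C^2_b$, then $\xi(t)=\xi[u(t)]$ is defined and $C^1$ for all $t\ge0$. For $t\ge1$ we have $\ell\ge t^\omega/C$ and
\begin{gather}
\|\psi\|\le Ct^{-\lambda_1},\qquad|\xi-t^\omega\beta|\le Ct^{\omega-\epsilon},\qquad|\dot\xi-\omega t^{-\lambda_1}\beta|\le Ct^{-\lambda_1-\epsilon},\label{loc1}\\
\Big\|u_x-\sum_jZ_j\Big\|\le Ct^{-\epsilon},\qquad|u_x|\le C\sum_j\rho_j+Ce^{-\mu t}.\label{loc2}
\end{gather}
The constant $C$ depends on $u_0$ only through a bound on $\|u_0\|_{C^2_b}+|\xi(0)|$. The exponential term can be dropped if $u_0=z_{\hat\xi}$ with $\ell(\hat\xi)>1/\eta_0$.
\end{proposition}

Fix one datum of the last type. Call $U$ the corresponding solution, and $\Xi(t):=\xi[U(t)]$. The second ingredient is global.

\begin{proposition}\label{prop:global}
If $u_0$ is admissible, there are $b,C>0$ such that, for all large $t$,
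\begin{equation}\label{trap}
U(x-b,t)-Ce^{-\mu t}\le u(x,t)\le U(x+b,t)+Ce^{-\mu t}.
\end{equation}
Moreover, $u(t_*)\in\OO_{\eta_0}\cap C^2_b$ for some $t_*\ge1$.
\end{proposition}

The third ingredient is the first correction to system \eqref{ode}.

\begin{proposition}\label{prop:second}
In the setting of Proposition~\ref{prop:local},
\begin{equation}\label{law}
\dot\xi=\gamma\sigma(\xi)+t^{-2\lambda_1}\Upsilon+O\big(t^{-2\lambda_1-\epsilon/2}\big)\quad\mbox{as }t\to+\infty.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{prop:global}, the other two propositions apply to $u(\cdot,t_*+\cdot)$. The shift in time does not affect \eqref{loc1} or \eqref{law} for large $t$. Lemma~\ref{lem:int} below then gives \eqref{exp1}, \eqref{exp2}, and $\kappa\cdot\beta\ne0$.

For $|x|\le2\beta_Nt^\omega$, estimate \eqref{psibound} follows from \eqref{loc1}. For $|x|>2\beta_Nt^\omega$, we integrate \eqref{loc2} for $U$ from $\pm\infty$, where $U$ has limits $N$ and $0$, and get $|U(x\pm b,t)-NH(x)|\le C|x|^{-2s}$. The same bound holds for $z_\xi$, so \eqref{psibound} follows from \eqref{trap}. If $u=U$, no exponential term appears.
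\end{proof}

\section{Analysis of the particle system}\label{sec:ode}

\noindent
By its definition, $\beta$ satisfies $\gamma\sigma(\beta)=\omega\beta$. Also, $\gamma D\sigma(t^\omega\beta)=-\M/t$.

\begin{lemma}\label{lem:spec}
The two lowest eigenvalues of $\M$ are $0$ and $\lambda_1$. They are simple, with eigenvectors $\one$ and $\beta$.
\end{lemma}

\begin{proof}
Clearly $\M\one=0$ and $\M\beta=2s\gamma\sigma(\beta)=\lambda_1\beta$. Let $m_{ij}:=\gamma|\beta_i-\beta_j|^{-1-2s}$. In the coordinates $q_{k+1}-q_k$ of $\R^N/\R\one$, the map $\M$ is represented by a matrix $B$ with
$$
B_{ik}=\sum_{j\le k}(m_{i+1,j}-m_{ij})<0\ \mbox{ for }k<i,\qquad B_{ik}=\sum_{j>k}(m_{ij}-m_{i+1,j})<0\ \mbox{ for }k>i.
$$
In these coordinates $\beta$ is a positive vector. By the Perron-Frobenius theorem, $\lambda_1$ is the lowest eigenvalue of $B$ and it is simple.
\end{proof}

The next lemma refines a computation of \cite[Lemma~8.2]{FIM09}, also used in \cite{CDP20}. The point is that the bound involves only the smallest gap.

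\begin{lemma}\label{lem:gap}
If $\xi_{i+1}-\xi_i=\ell(\xi)$, then $\sigma_{i+1}(\xi)-\sigma_i(\xi)\ge c\,\ell^{-2s}$, with $c>0$ depending only on $s$ and $N$.
\end{lemma}

\begin{proof}
With $\xi_0:=-\infty$ and $\xi_{N+1}:=+\infty$, the quantity $2s(\sigma_{i+1}-\sigma_i)$ equals
$$
\sum_{j\le i}\big[(\xi_{i+1}-\xi_j)^{-2s}-(\xi_i-\xi_{j-1})^{-2s}\big]+\sum_{j>i}\big[(\xi_j-\xi_i)^{-2s}-(\xi_{j+1}-\xi_{i+1})^{-2s}\big].
$$
Each bracket is non-negative, since the $i$-th gap is the smallest. Take the largest $j\le i$ with $\xi_j-\xi_{j-1}\ge2\ell$. Then $d:=\xi_{i+1}-\xi_j\le2N\ell$, and the $j$-th bracket is at least $d^{-2s}-(d+\ell)^{-2s}\ge c\,\ell^{-2s}$.
\end{proof}

\begin{lemma}\label{lem:int}
If $\xi$ satisfies \eqref{law} and $h:=\xi-t^\omega\beta=O(t^{\omega-\epsilon})$, then \eqref{exp1} and \eqref{exp2} hold. Moreover, $\kappa\cdot\beta\ne0$ for $s\ne1/2$.
\end{lemma}

\begin{proof}
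The field $\sigma$ is invariant under translations along $\one$, and $D^2\sigma=O(t^{-1-\omega})$ between $\xi$ and $t^\omega\beta$. Since $2\lambda_1=1-\theta$, we obtain
$$
\dot h+\M h/t=t^{\theta-1}\Upsilon+O\big(t^{\theta-1-\epsilon/2}+t^{-1-\epsilon}|h^\perp|\big).
$$
By Lemma~\ref{lem:spec}, $\frac d{dt}|h^\perp|\le-(\lambda_1-Ct^{-\epsilon})|h^\perp|/t+Ct^{\theta-1}$. As $\theta+\lambda_1>0$, this gives $|h^\perp|\le Ct^\theta$. The error above is therefore $O(t^{\theta-1-\epsilon/2})$.

For $s\ne1/2$, the function $h_*:=t^\theta\kappa$ solves $\dot h_*+\M h_*/t=t^{\theta-1}\Upsilon$. For $s=1/2$, we have $b_s=0$, $\Upsilon_i=\chi\beta_i^2/(4\gamma)$, and
$$
\gamma\sum_{j\ne i}\frac{\beta_i^2-\beta_j^2}{(\beta_i-\beta_j)^2}=2\gamma\beta_i\sigma_i(\beta)-\gamma(N-1)=\beta_i^2-\gamma(N-1).
$$
So in this case $h_*:=\Upsilon+\frac14\chi(N-1)(\log t)\one$ is a solution. In both cases, $y:=h-h_*$ satisfies $\dot y+\M y/t=O(t^{\theta-1-\epsilon/2})$. Since $\theta+\lambda_1>\epsilon/2$, we get $y^\perp=O(t^{\theta-\epsilon/2})$, while $\bar y=c+o(t^\theta)$ by direct integration. This proves the expansions.

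Finally, $\M\beta=\lambda_1\beta$ and $\sum_i\beta_i^3=0$ give
$$
\omega\,\kappa\cdot\beta=\Upsilon\cdot\beta=-\frac{\gamma b_s}{4s\alpha}\sum_{i<j}(\beta_j-\beta_i)^{1-4s},
$$
and $b_s\ne0$ for $s\ne1/2$.
\end{proof}

\section{Estimates for linear fractional parabolic equations}\label{sec:lin}

\noindent
Let $P_t:=e^{-tL}$ and let $p_t$ be its kernel. By \cite{BG60}, $p_t(x)$ is comparable to $t(t^{1/2s}+|x|)^{-1-2s}$. In particular $p_1$ is comparable to $\rho$, and $P_t\rho\le Cp_{1+t}\le C(1+t)\rho$.

Solutions are understood in the mild sense. We refer to \cite[Section~6]{CDP20} for their existence and uniqueness and for the comparison principle. For a bounded potential $V(x,t)$, let $\EE_V(t,\tau)$ be the evolution operator of $\partial_t+L+V$. By comparison,
\begin{equation}\label{SV}
e^{-(t-\tau)\sup V}P_{t-\tau}\phi\le\EE_V(t,\tau)\phi\le e^{-(t-\tau)\inf V}P_{t-\tau}\phi\quad\mbox{for }\phi\ge0.
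\end{equation}

We also use some standard regularity facts. A solution $u$ of \eqref{eq} stays between any two integers that bound its datum. The operator $P_t$ gains $s$ derivatives in the H\"older scale at the integrable cost $t^{-1/2}$. Iterating Duhamel's formula, we see that $u$ is a classical solution, and that $u(t)$ is bounded in $C^2_b$ for $t\ge1$, or for $t\ge0$ if $u_0\in C^2_b$. Hence $u_t$ is bounded on the same range. The solution depends in a $C^1$ way on $u_0\in L^\infty$. Its derivatives with respect to $x$, $t$, and the datum solve
\begin{equation}\label{lineq}
\partial_tv+Lv+f'(u)v=0,
\end{equation}
and solutions of \eqref{lineq} belong to $C^2_b$ after any positive time.

\begin{lemma}\label{lem:tail}
Let $|\dot\xi_j|\le1$, and let $V$ be bounded, with $V\ge\mu$ wherever $\min_j|x-\xi_j(t)|\ge M$. If $v$ is a bounded solution of $\partial_tv+Lv+Vv=g$ for $t>0$ and $|g|\le C\sum_j\rho_j$, then
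$$
|v(t)|\le C\sum_j\rho_j+e^{-\mu t}P_t|v(0)|.
$$
\end{lemma}

\begin{proof}
Replace $V$ by $\max\{V,\mu\}$ and move the difference to the right-hand side, which is still bounded by $C\sum_j\rho_j$. Then use Duhamel's formula, \eqref{SV}, and the bound $P_{t-\tau}\rho_j(\tau)\le C(1+t-\tau)^{2+2s}\rho_j(t)$.
\end{proof}

The semigroup $S_t:=e^{-t\LL}$ is symmetric, preserves positivity, and fixes $w'$. Consequently,
\begin{equation}\label{contr}
\la|S_t\phi|,w'\ra\le\la|\phi|,w'\ra.
\end{equation}

\begin{lemma}\label{lem:semi}
For $\phi\in L^\infty(\R)$, we have $\|S_t\phi-\gamma\la\phi,w'\ra w'\|\le Ce^{-\nu t}\|\phi\|$.
\end{lemma}

\begin{proof}
On $L^2$, the essential spectrum of $\LL$ is $[\alpha,+\infty)$, and $w'$ is a positive element of the kernel. Hence $0$ is the lowest eigenvalue, and it is simple and isolated; see also \cite[Lemma~5.3]{DPV15}.

We may assume $\|\phi\|\le1$ and $\la\phi,w'\ra=0$. For large $C$, the function $e^{-\mu t}+C(1-e^{-\mu t})w'$ is a supersolution of $\partial_t+\LL$. Thus $S_t$ is uniformly bounded on $L^\infty$, and $S_t\phi=\phi_1+\phi_2$ with $|\phi_1|\le e^{-\mu t}$ and $|\phi_2|\le Cw'$. Since $|\la\phi_2,w'\ra|=|\la\phi_1,w'\ra|\le e^{-\mu t}$, the spectral gap gives $\|S_t\phi_2\|_{L^2}\le Ce^{-\nu t}$. By \eqref{SV}, $S_1$ maps $L^2$ into $L^\infty$. Hence $\|S_{2t+1}\phi\|\le\|S_{t+1}\phi_1\|+\|S_{t+1}\phi_2\|\le Ce^{-\nu t}$.
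\end{proof}

\begin{lemma}\label{lem:multi}
For every $\Lambda\ge1$ there are $T\ge1$ and $\eta>0$ with the following property. If $\ell(\xi)\ge1/\eta$ and $|V-f'(z_\xi)|\le\eta$ in $\R\times(0,T)$, then
$$
\|\EE_V(T,0)\phi\|\le\Lambda^{-1}\|\phi\|+C\max_i|\la\phi,Z_i\ra|.
$$
\end{lemma}

\begin{proof}
Let $S^i_t$ be the semigroup of $L+f'(w_i)$. By periodicity, $|V-f'(w_i)|\le\eta+C\sum_{j\ne i}\Theta_j$. Also $P_t\Theta\le C_T\Theta$ for $t\le T$. So Duhamel's formula and \eqref{SV} yield
$$
|\EE_V(T,0)\phi-S^i_T\phi|\le C_T(\eta+\ell^{-2s})\|\phi\|\quad\mbox{in }I_i.
$$
Apply Lemma~\ref{lem:semi} to $S^i_T\phi$. Then choose first $T$ large and then $\eta$ small.
\end{proof}

\section{On the far field of the layer solution}\label{sec:layer}

\noindent
Let $G:=\int_0^\infty e^{-\alpha t}p_t\,dt$ be the Green function of $L+\alpha$. It is even and positive, with mass $1/\alpha$. The symbol of $L$ is $\pi|k|^{2s}/(\Gamma(1+2s)\sin\pi s)$. With this normalization, the expansion of the stable densities \cite{B52} reads
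$$
p_t(x)=t|x|^{-1-2s}-\tfrac12b_st^2|x|^{-1-4s}+O(t^3|x|^{-1-6s}),
$$
and by scaling it is uniform in $t>0$ and $x\ne0$. Therefore
\begin{equation}\label{G}
G(x)=\alpha^{-2}|x|^{-1-2s}-b_s\alpha^{-3}|x|^{-1-4s}+O(|x|^{-1-6s}).
\end{equation}

\begin{lemma}\label{lem:w}
Let $m:=\min\{1,2s\}$. Then $|w''|\le Cw'$ and, for $|x|\ge1$,
\begin{equation}\label{wasym}
w'(x)=\frac{1+O(|x|^{-m})}{\alpha|x|^{1+2s}},\qquad(w-H)(x)=-\frac{\sgn x+O(|x|^{-m})}{2s\alpha|x|^{2s}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $w'=G*k$ with $k:=(\alpha-f'(w))w'$. Here $\int k=\alpha$ and $|k|\le C\Theta\rho$, by \eqref{wdecay}. The region $|y|>|x|/2$ contributes $O(|x|^{-1-4s})$ to the convolution. For $|y|\le|x|/2$, \eqref{G} gives
$$
G(x-y)=\alpha^{-2}|x|^{-1-2s}\big(1+O(|x|^{-m}(1+|y|)^m)\big),
$$
and $(1+|y|)^mk$ is integrable. This proves the first formula, and the second follows by integration. In particular $w'$ is comparable to $\rho$. Finally, apply Lemma~\ref{lem:tail} to the stationary solution $w''$ of $\LL w''=-f''(w)(w')^2$ and let $t\to+\infty$.
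\end{proof}

Set $\NN:=f(w)-\alpha(w-H)$. Then $|\NN|\le C\Theta^2$, and $|\NN'|\le C\Theta\rho$ away from the origin. The next lemma computes the force between two layers. When $s\ge1/2$ and $W$ is not even, each of the two terms on its left may contain a contribution of order $|d|^{-1-2s}$. These contributions cancel.

\begin{lemma}\label{lem:pair}
As $|d|\to\infty$,
$$
f(w(d))+\int_{|y|<|d|/2}\NN(y)w'(d+y)\,dy=-\sgn(d)\Big(\frac{|d|^{-2s}}{2s}-\frac{b_s|d|^{-4s}}{4s\alpha}\Big)+O(|d|^{-4s-\delta}).
$$
\end{lemma}

\begin{proof}
From $(L+\alpha)w=\alpha H-\NN$ we get $w=\alpha G*H-G*\NN$. Hence
$$
f(w(d))=-\alpha^2\sgn(d)\int_{|d|}^\infty G\,dy+\alpha\int_\R G(d-y)\big(\NN(d)-\NN(y)\big)\,dy.
$$
By \eqref{G}, the first term equals the claimed main term up to $O(|d|^{-6s})$.

In the second term, the region $|y-d|\le|d|/2$ contributes $O(|d|^{-4s-\delta})$, because there $|\NN(d)-\NN(y)|\le C|d|^{-4s-\delta}|d-y|^\delta$. Outside this region, $G(d-\cdot)$ has mass $O(|d|^{-2s})$. So $\NN(d)$, and $\NN(y)$ for $|y|\ge|d|/2$, contribute $O(|d|^{-6s})$. It remains to estimate
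$$
\int_{|y|<|d|/2}\NN(y)\big(w'(d+y)-\alpha G(d-y)\big)\,dy.
$$
By \eqref{G} and \eqref{wasym}, the difference in parentheses is $O(|d|^{-1-2s-m}(1+|y|)^m)$. The integral is thus $O\big((|d|^{-1-2s-m}+|d|^{-6s})\log|d|\big)$. Both exponents exceed $4s+\delta$ in absolute value.
\end{proof}

\section{Dynamics near a sum of layers. Proof of Proposition~\ref{prop:local}}\label{sec:local}

\noindent
Let $\eta_1>0$ be a small number and let $\eta_0$ be much smaller. We work on the maximal interval $[0,t^*)$ on which $u(t)\in\OO_{\eta_1}$. There, $\xi$ is $C^1$, $\|\psi\|\le C\eta_1$, and $\ell\ge1/(2\eta_1)$.

\subsection{The equation for $\xi$}
Differentiating \eqref{orth} gives
\begin{equation}\label{utZ}
-\la u_t,Z_i\ra=\sum_jA_{ij}\dot\xi_j-\dot\xi_i\la\psi,Z_i'\ra.
\end{equation}
On the other hand, $LZ_i=-f'(w_i)Z_i$ and $\la f(w_i)-f'(w_i)w_i,Z_i\ra=0$. So \eqref{eq} yields
$$
-\la u_t,Z_i\ra=\la f(u)-f(w_i)-f'(w_i)(u-w_i),Z_i\ra.
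$$
Write $u-w_i=\sum_{j\ne i}H_j+\phi_i$, where
$$
\phi_i:=\varphi_i+\psi,\qquad\varphi_i:=\sum_{j\ne i}(w_j-H_j).
$$
By periodicity $f(u)=f(w_i+\phi_i)$, and $-\la f'(w_i)H_j,Z_i\ra=f(w(\xi_j-\xi_i))$. We arrive at the exact identity
\begin{equation}\label{exact}
\sum_jA_{ij}\dot\xi_j-\dot\xi_i\la\psi,Z_i'\ra=\sum_{j\ne i}f(w(\xi_j-\xi_i))+\la Q_i,Z_i\ra,
\end{equation}
with $Q_i:=f(w_i+\phi_i)-f(w_i)-f'(w_i)\phi_i$. Since $|Q_i|\le C\|\psi\|^2+C\sum_{j\ne i}\Theta_j^2$, we deduce from \eqref{conv} and \eqref{wasym} that
\begin{equation}\label{rough}
|\dot\xi-\gamma\sigma(\xi)|\le C\big(\ell^{-2s-\delta}+\|\psi\|^2\big).
\end{equation}

\subsection{The estimate for $\psi$}
The remainder solves
\begin{equation}\label{psieq}
\partial_t\psi+L\psi+f(z_\xi+\psi)-f(z_\xi)=\sum_j\dot\xi_jZ_j-E,\qquad E:=f(z_\xi)-\sum_jf(w_j).
\end{equation}
In $I_i$ we have $|E|\le C\sum_{j\ne i}\Theta_j\le C\ell^{-2s}$. By \eqref{rough}, the right-hand side of \eqref{psieq} is therefore bounded by $C(\ell^{-2s}+\eta_1\|\psi\|)$.

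Write $f(z_\xi+\psi)-f(z_\xi)=V\psi$, and take $T$ and $\eta$ from Lemma~\ref{lem:multi} with $\Lambda=4$. If $\eta_1$ is small, so is $\dot\xi$. Then, on a time interval $[t,t+T]$, the potential $V$ stays within $\eta$ of $f'(z_{\xi(t)})$, and $\ell^{-2s}$ changes by a factor of at most $3/2$. Gronwall's inequality gives $\|\psi\|\le C(\|\psi(t)\|+\ell(t)^{-2s})$ on this interval. By Duhamel's formula, Lemma~\ref{lem:multi}, and \eqref{orth}, we get, for small $\eta_1$,
$$
\|\psi(t+T)\|\le\tfrac13\|\psi(t)\|+C\ell(t)^{-2s}.
$$
Iterating,
\begin{equation}\label{psiest}
\|\psi(t)\|\le C\big(\eta_0e^{-\nu t}+\ell(t)^{-2s}\big)\quad\mbox{for }t<t^*.
\end{equation}

\subsection{Conclusion}
By Lemma~\ref{lem:gap}, \eqref{rough}, and \eqref{psiest}, we have $\dot\ell\ge c\,\ell^{-2s}-C\eta_0^2e^{-2\nu t}$ almost everywhere. Hence $\ell(t)\ge c(\eta_0^{-1-2s}+t)^\omega$. Together with \eqref{psiest}, this keeps $u(t)$ in $\OO_{\eta_1/2}$ if $\eta_0$ is small. Thus $t^*=+\infty$.

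For $t\ge1$ it follows that $\|\psi\|\le Ct^{-\lambda_1}$ and $|\dot\xi-\gamma\sigma(\xi)|\le Ct^{-\lambda_1-\epsilon}$. The matrix $D\sigma$ is negative semi-definite on the convex set of ordered vectors. Therefore $h:=\xi-t^\omega\beta$ satisfies $\frac d{dt}|h|\le Ct^{-\lambda_1-\epsilon}$, and $|h|\le Ct^{\omega-\epsilon}$. Since $|\sigma(\xi)-\sigma(t^\omega\beta)|\le C|h|/t$, the last bound in \eqref{loc1} follows too.

As $\psi_{xx}$ is bounded, interpolation gives $\|\psi_x\|\le Ct^{-\lambda_1/2}$, which implies the first bound in \eqref{loc2}. The second is Lemma~\ref{lem:tail} applied to $u_x$. If $u_0=z_{\hat\xi}$, then $e^{-\mu t}P_t|u_0'|\le Ce^{-\mu t}(1+t)^{2+2s}\sum_j\rho_j$, so the exponential term is not needed. \qed

\section{Formation of the layers. Proof of Proposition~\ref{prop:global}}\label{sec:global}

\noindent
Fix $\delta_0\in(0,1/4)$ such that $f'\ge\mu$ on $[-2\delta_0,2\delta_0]$. We start with the barriers of \cite{FM77}.

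\begin{lemma}\label{lem:FM}
Let $V$ be a bounded solution of \eqref{eq} for $t\ge t_0$, with $V(t_0)\in C^2_b$ and $V_x\ge0$. Assume that $V_x\ge c_0>0$ wherever $\dist(V,\Z)\ge\delta_0$. There is $b>0$ such that, if $u(t_0)\le V(t_0)+\delta_0$, then
$$
u(x,t)\le V(x+b,t)+\delta_0e^{-\mu(t-t_0)}\quad\mbox{for }t\ge t_0.
$$
The analogous bound from below also holds.
\end{lemma}

\begin{proof}
Let $q(t):=\delta_0e^{-\mu(t-t_0)}$ and $\Lambda:=(\mu+\|f'\|)/(\mu c_0)$. Inserting $V(x+\Lambda(\delta_0-q),t)+q$ in the left-hand side of \eqref{eq} gives $\Lambda\mu qV_x-\mu q+f(V+q)-f(V)$. This is non-negative where $\dist(V,\Z)\le\delta_0$, by the choice of $\delta_0$. It is non-negative elsewhere by the choice of $\Lambda$. The claim follows by comparison, with $b=\Lambda\delta_0$.
\end{proof}

The lemma applies to the translates of $w$. It also applies to $U$ for large $t_0$, by \eqref{loc1}, \eqref{loc2}, and the positivity of $U_x$.

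The next statement is a Liouville theorem of the type proved in \cite{BH07} for classical diffusion. The proof is short because $p_1$ and $w'$ have comparable tails.

\begin{lemma}\label{lem:liou}
Let $v$ be a bounded solution of \eqref{eq} in $\R\times\R$, and let $b\in\R$.
\begin{enumerate}
\item[(a)] If $v\le w(b-|x|)$, then $v\le0$.
\item[(b)] If $w(x-b)\le v\le w(x+b)$, then $v$ is a translate of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sup v>0$ and that $v$ lies below some translate of $w$. Let $w^*$ be the lowest such translate. We claim that $v(t)\to w^*$ in $L^1_{\rm loc}$ as $t\to-\infty$.

If not, there are $M,c>0$ and $t_n\to-\infty$ with $\int_{-M}^M(w^*-v(t_n))\,dx\ge c$. The function $w^*-v\ge0$ solves a linear equation with bounded potential. By \eqref{SV}, $w^*-v(t_n+1)\ge c'\rho$, with $c'>0$ independent of $n$. By \eqref{wdecay}, there is then $a>0$, independent of $n$, such that $v(t_n+1)\le w^*(\cdot-a)$. This inequality persists for later times, so it holds for all times. This contradicts the choice of $w^*$.

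In case (a), the claim is incompatible with $v\le w(b-x)$ for large $x$, so $\sup v\le0$. In case (b), we apply the claim also to $1-v(-x,t)$, with the potential $W(-\,\cdot)$. We find that $v(t)$ converges to the highest translate of $w$ lying below $v$. The two translates coincide, and so $v=w^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
\emph{Step 1: behavior at spatial infinity.} If $\dot y=-f(y)$, then \eqref{SV} gives
$$
(u(t)-y(t))_\pm\le e^{t\|f'\|}P_t(u_0-y(0))_\pm.
$$
The right-hand side tends to $0$ as $x\to-\infty$ whenever $(u_0-y(0))_\pm$ does, and likewise at $+\infty$. Take for $y(0)$ the endpoints of $J$ and of $J+N$. We conclude that, for each large $t$, we have $|u(x,t)-NH(x)|\le\delta_0/2$ if $|x|$ is large enough. The same argument shows that $U(t)$ has limits $0$ and $N$.

\emph{Step 2: the excess dislocations disappear.} Let $k$ be the smallest integer such that $\limsup_{t\to\infty}\sup_xu\le k$, and suppose that $k>N$. At a large time $t_0$, we have $u\le k+\delta_0/2$ everywhere and $u\le k-1+\delta_0/2$ for large $|x|$. So $u(x,t_0)\le k-1+w(b\pm x)+\delta_0$, for a large $b$ and both signs. Lemma~\ref{lem:FM}, applied to $u(\pm x,t)$, gives
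$$
u(x,t)\le k-1+w(b'-|x|)+Ce^{-\mu t}\quad\mbox{for }t\ge t_0.
$$
By the minimality of $k$, there are $c>0$, $t_n\to+\infty$, and $x_n$ with $u(x_n,t_n)\ge k-1+c$. The points $x_n$ are bounded, by the last inequality. A subsequence of $u(x,t+t_n)-k+1$ then converges locally uniformly to a solution in $\R\times\R$ that contradicts Lemma~\ref{lem:liou}(a). Hence $\limsup_{t\to\infty}\sup_xu\le N$. Symmetrically, $\liminf_{t\to\infty}\inf_xu\ge0$.

\emph{Step 3: trapping.} By Steps 1 and 2, for large $t_0$ and then large $b$,
$$
U(x-b,t_0)-\delta_0\le u(x,t_0)\le U(x+b,t_0)+\delta_0.
$$
Lemma~\ref{lem:FM} gives \eqref{trap}, with a larger $b$.

\emph{Step 4: convergence along a sequence.} Let $t_n\to+\infty$. Along a subsequence, for each $i$, the functions $u(x+\Xi_i(t_n),t+t_n)-i+1$ converge locally uniformly to a solution in $\R\times\R$. By \eqref{trap} and \eqref{loc1} for $U$, the limit lies between $w(x-b)$ and $w(x+b)$. By Lemma~\ref{lem:liou}(b), it equals $w(x-b_i)$ for some $b_i$.

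Let $\xi^n_i:=\Xi_i(t_n)+b_i$. Then $u(t_n)-z_{\xi^n}\to0$ uniformly within any fixed distance $M$ from the points $\Xi_i(t_n)$. Elsewhere this difference is at most $CM^{-2s}+o(1)$, by \eqref{trap}. So $\|u(t_n)-z_{\xi^n}\|\to0$, and $u(t_n)\in\OO_{\eta_0}$ for large $n$.
\end{proof}

\section{The law of motion to second order. Proof of Proposition~\ref{prop:second}}\label{sec:second}

\noindent
Fix $i$ and a large $t$. All the distances $|\xi_j-\xi_k|$ are comparable to $t^\omega$. Let $B_j:=\{|x-\xi_j|<\ell/2\}$, $\sigma_i:=\sigma_i(\xi)$, and $\|\phi\|_i:=\la|\phi|,Z_i\ra$. Quantities written without a time argument are evaluated at $t$.

\subsection{The profile of $\psi$}
By \eqref{wasym}, in $B_i$ we have
\begin{equation}\label{varphi}
\varphi_i=-\sigma_i/\alpha+O\big(t^{-\lambda_1-\epsilon}(1+|x-\xi_i|)^\delta\big),
\end{equation}
and Taylor's formula gives $E=(f'(w_i)-\alpha)\varphi_i+O(t^{-2\lambda_1})$ there. Outside $B_i$, both $|E|$ and the mass of $Z_i$ are $O(t^{-\lambda_1})$. Thus
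\begin{equation}\label{Eexp}
\big\|E+\sigma_i\big(f'(w_i)/\alpha-1\big)\big\|_i\le Ct^{-\lambda_1-\epsilon}.
\end{equation}

Let $T:=\nu^{-1}\log t$, with $\nu$ as in Lemma~\ref{lem:semi}. For $\tau\in[t-T,t]$, we have $|\xi(\tau)-\xi|\le Ct^{-\epsilon}$. We freeze $w_i$ at time $t$ and write \eqref{psieq} on this interval as $\partial_\tau\psi+L\psi+f'(w_i)\psi=g(\tau)$. The difference between $f(z_{\xi(\tau)}+\psi(\tau))-f(z_{\xi(\tau)})$ and $f'(w_i)\psi(\tau)$ is at most $Ct^{-\lambda_1}(t^{-\epsilon}+\sum_{j\ne i}\Theta_j)$. Using also \eqref{conv}, \eqref{loc1}, and \eqref{Eexp} at time $\tau$, we obtain
$$
\|g(\tau)-\sigma_ig_0(\cdot-\xi_i)\|_i\le Ct^{-\lambda_1-\epsilon}.
$$
Moreover, $|\la\psi(t-T),Z_i\ra|\le Ct^{-\lambda_1-\epsilon}$, by \eqref{orth} at time $t-T$. We now apply Duhamel's formula on $[t-T,t]$. Lemma~\ref{lem:semi} controls the initial term and the tail of the integral that defines $\zeta$, and \eqref{contr} controls the error in $g$. The result is
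\begin{equation}\label{profile}
\|\psi-\sigma_i\zeta(\cdot-\xi_i)\|_i\le Ct^{-\lambda_1-\epsilon}\log t.
\end{equation}

\subsection{Evaluation of \eqref{exact}}
We write $\approx$ for equality up to $O(t^{-2\lambda_1-\epsilon}\log t)$. By \eqref{profile} and the bound $|w''|\le Cw'$, the left-hand side of \eqref{exact} satisfies
$$
\sum_jA_{ij}\dot\xi_j-\dot\xi_i\la\psi,Z_i'\ra\approx\gamma^{-1}\dot\xi_i-\gamma\sigma_i^2\la\zeta,w''\ra.
$$
We split $\la Q_i,Z_i\ra$ into three parts. Outside $\bigcup_jB_j$ we have $Q_i=O(t^{-2\lambda_1})$, so this region contributes $O(t^{-3\lambda_1})$. In $B_i$ we have $\phi_i=O(t^{-\lambda_1})$ and $Q_i=\frac12f''(w_i)\phi_i^2+O(t^{-3\lambda_1})$. By \eqref{varphi} and \eqref{profile},
$$
\int_{B_i}Q_iZ_i\,dx\approx\frac{\sigma_i^2}2\int_\R f''(w)\Big(\zeta-\frac1\alpha\Big)^2w'\,dx.
$$
In $B_j$, for $j\ne i$, both $w_i-H_i$ and $\phi_i-(w_j-H_j)$ are $O(t^{-\lambda_1})$. Hence $Q_i=\NN(\cdot-\xi_j)+O(t^{-\lambda_1}\Theta_j)$ there. Since $Z_i\le C/t$ in $B_j$ and $\int_{B_j}\Theta_j\le Ct^{\omega-\epsilon}$, we get, with $d:=\xi_j-\xi_i$,
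$$
\int_{B_j}Q_iZ_i\,dx\approx\int_{|y|<|d|/2}\NN(y)w'(d+y)\,dy.
$$
Here the range $\ell/2\le|y|<|d|/2$ was added at the cost of $O(t^{-3\lambda_1})$.

Collecting these terms and using Lemma~\ref{lem:pair}, we find
$$
\gamma^{-1}\dot\xi_i\approx\sigma_i+\chi\sigma_i^2-\frac{b_s}{4s\alpha}\sum_{j\ne i}\frac{\sgn(\xi_i-\xi_j)}{|\xi_i-\xi_j|^{4s}}.
$$
By \eqref{loc1}, we may replace $\xi$ with $t^\omega\beta$ in the last two terms. Since $\sigma(\beta)=\omega\beta/\gamma$, this is \eqref{law}. \qed

\section{Stability. Proof of Theorem~\ref{thm2}}\label{sec:stab}

\noindent
In the next two subsections, $u$ is as in Proposition~\ref{prop:local} and $v$ solves \eqref{lineq}. All constants and thresholds depend on $u$ only through a bound on $\|u_0\|_{C^2_b}+|\xi(0)|$.

\subsection{Reduction of the linearized equation}
By \eqref{loc2}, $\la u_x,Z_i\ra=\gamma^{-1}+O(t^{-\epsilon})$. For large $t$ we can thus define
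$$
q_i:=\frac{\la v,Z_i\ra}{\la u_x,Z_i\ra},\qquad r:=v-\sum_iq_i\ind_{I_i}u_x,\qquad D:=|q^\perp|,\qquad R:=\|r\|.
$$
Note that
\begin{equation}\label{vi}
v-q_iu_x=r+\sum_{j\ne i}(q_j-q_i)\ind_{I_j}u_x.
\end{equation}

\begin{lemma}\label{lem:red}
There are $t_1,T\ge1$ such that, for $t\ge t_1$,
\begin{gather}
|\dot q+\M q/t|\le C\big(t^{-1-\epsilon}D+t^{-\lambda_1}R\big),\label{qeq}\\
R(t+T)\le\frac14R(t)+C\frac{D(t)}t,\qquad\sup_{[t,t+T]}R\le C\Big(R(t)+\frac{D(t)}t\Big).\label{Rest}
\end{gather}
\end{lemma}

\begin{proof}
Testing \eqref{lineq} with $Z_i$ gives $\frac d{dt}\la v,Z_i\ra=\la v,\KK_i\ra$, where
$$
\KK_i:=(f'(w_i)-f'(u))Z_i-\dot\xi_iZ_i'.
$$
The same holds for $u_x$. Hence, by \eqref{vi},
$$
\la u_x,Z_i\ra\,\dot q_i=\la v-q_iu_x,\KK_i\ra=\la r,\KK_i\ra+\sum_{j\ne i}(q_j-q_i)\int_{I_j}u_x\KK_i\,dx.
$$
We have $|\KK_i|\le C\rho_i$ and, by \eqref{conv} and \eqref{loc1}, $\|\KK_i\|_{L^1}\le Ct^{-\lambda_1}$.

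For $j\ne i$, let $J_j:=\{|x-\xi_j|\le\ell^{1/2}\}$. In $I_j$ we have $\rho_i\le C/t$ and $|u_x|\le C\rho_j+Ce^{-\mu t}$. So $I_j\setminus J_j$ contributes $O(t^{-1-\epsilon})$ to the last integral, and $\int_{J_j}|u_x|\le C$. In $J_j$, by \eqref{wasym} and \eqref{loc1},
$$
\KK_i=\frac{\alpha-f'(u)}{\alpha|\beta_i-\beta_j|^{1+2s}\,t}+O(t^{-1-\epsilon}).
$$
The integral of $(\alpha-f'(u))u_x$ over $J_j$ is the increment of $\alpha u-f(u)$, which is $\alpha+O(t^{-\epsilon})$. Therefore $\int_{I_j}u_x\KK_i=|\beta_i-\beta_j|^{-1-2s}/t+O(t^{-1-\epsilon})$, and \eqref{qeq} follows.

To prove \eqref{Rest}, let $C_0:=1+4\gamma\|w'\|$ and take $T$ from Lemma~\ref{lem:multi} with $\Lambda=4C_0$. Let $\tau\in[t,t+T]$ and $\EE:=\EE_{f'(u)}(\tau,t)$. We apply $\EE$ to \eqref{vi}. By \eqref{SV} and \eqref{loc2},
$$
v(\tau)-q_i(t)u_x(\tau)=\EE r(t)+y_i,\qquad|y_i|\le CD(t)\Big(\sum_{j\ne i}\rho_j(\tau)+e^{-\mu t}\Big).
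$$
Both $\sup_{I_i(\tau)}|y_i|$ and $\la|y_i|,Z_i(\tau)\ra$ are at most $CD(t)/t$. Pairing with $Z_i(\tau)$ gives
$$
|q_i(\tau)-q_i(t)|\le2\gamma\|\EE r(t)\|+CD(t)/t.
$$
Since $\|u_x\|\le2\|w'\|$ for large times, it follows that $R(\tau)\le C_0\|\EE r(t)\|+CD(t)/t$. This gives the second bound in \eqref{Rest}. Pairing \eqref{vi} with $Z_i$ shows that $|\la r,Z_i\ra|\le CD/t$. The first bound now follows from Lemma~\ref{lem:multi}, which applies for large $t$.
\end{proof}

\subsection{Asymptotics for the linearized equation}

\begin{proposition}\label{prop:linas}
Let $\|v(0)\|\le1$. There are $X,Y\in\R$, with $|X|+|Y|\le C$, such that $\hat v:=v-Xu_x-Yu_t$ has the following behavior.
\begin{enumerate}
\item[(a)] If $N=2$, then $\|\hat v(t)\|\le Ce^{-\nu t}$.
\item[(b)] If $N\ge3$, then $\|t^{\lambda_2}\hat v(t)-\sum_ie_iZ_i\|\to0$ for some $e\in\ker(\M-\lambda_2)$ with $|e|\le C$.
\end{enumerate}
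The convergence is uniform in $u$ and $v$, under the stated bounds. Moreover,
\begin{equation}\label{ut}
\Big\|t^{\lambda_1}u_t+\omega\sum_i\beta_iZ_i\Big\|\to0.
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda\ge0$, let $m_\lambda(t):=1+\sup_{t_1\le\tau\le t}\tau^\lambda D(\tau)$. Iterating \eqref{Rest} and then using \eqref{qeq}, we get
\begin{equation}\label{boot}
R(t)\le C_\lambda t^{-1-\lambda}m_\lambda(t),\qquad|\dot q+\M q/t|\le C_\lambda t^{-1-\lambda-\epsilon}m_\lambda(t).
\end{equation}
By Lemma~\ref{lem:spec}, $\frac d{dt}(t^{\lambda_1}D)\le Ct^{-1-\epsilon}m_{\lambda_1}$. So $m_{\lambda_1}$ is bounded, by Gronwall's inequality. Diagonalizing $\M$, we find bounded linear functionals $A$ and $B$ of $v$ such that
$$
q=A\one+Bt^{-\lambda_1}\beta+o(t^{-\lambda_1}).
$$
For $v=u_x$ we have $(A,B)=(1,0)$. For $v=u_t$ we have $(A,B)=(0,-\omega)$, by \eqref{utZ} and \eqref{loc1}. Together with \eqref{boot} and \eqref{loc2}, this proves \eqref{ut}. We choose $X:=A(v)$ and $Y:=-B(v)/\omega$. Then $A(\hat v)=B(\hat v)=0$. From now on, $q$, $D$, and $R$ refer to $\hat v$.

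Let $N\ge3$, and suppose that $m_\lambda$ is bounded for some $\lambda\in[\lambda_1,\lambda_2]$. We integrate \eqref{boot} from $+\infty$ for the components of $q$ along $\one$ and $\beta$, and find that they are $O(t^{-\lambda-\epsilon})$. We integrate from $t_1$ for the other components, and find that they are $O(t^{-\min\{\lambda_2,\lambda+\epsilon/2\}})$. After finitely many steps, $m_{\lambda_2}$ is bounded. One more integration shows that $t^{\lambda_2}q$ converges to some $e\in\ker(\M-\lambda_2)$. As $R\le Ct^{-1-\lambda_2}$, (b) follows.

Let $N=2$, so that $\one$ and $\beta$ span $\R^2$. The quantity $F(t):=\sup_{\tau\ge t}\tau^{\lambda_1}|q(\tau)|$ is finite. Integrating \eqref{qeq} from $+\infty$ and summing \eqref{Rest}, we obtain
$$
F(t)\le Ct^{-\epsilon}F(t)+C\int_t^\infty R\,d\tau,\qquad\int_t^\infty R\,d\tau\le CR(t)+Ct^{-\lambda_1}F(t).
$$
Hence $F\le CR$ for large $t$. Then \eqref{Rest} gives $R(t+T)\le R(t)/2$, and (a) follows.
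\end{proof}

\begin{lemma}\label{lem:mode}
Let $N\ge3$. For large $t_2$, equation \eqref{lineq} has a solution on $[t_2,+\infty)$ such that $t^{\lambda_2}q$ has a non-zero limit.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of the solutions with $v(t_2)=\sum_ic_i\ind_{I_i}u_x$, for $c\in\R^N$. For these, $q(t_2)=c+O(|c^\perp|/t_2)$. Hence $R(t_2)\le C_1D(t_2)/t_2$, where $C_1$ does not depend on $t_2$. We may take $C_1$ larger than $8$ times the constant in \eqref{Rest}.

Suppose that $R(t)\le C_1D(t)/t$ at some $t\ge t_2$. By Lemma~\ref{lem:red}, $D\ge D(t)/2$ on $[t,t+T]$ if $t_2$ is large. So
$$
R(t+T)\le\frac{3C_1}8\,\frac{D(t)}t\le C_1\frac{D(t+T)}{t+T}.
$$
By induction, $R\le CD/t$ for all $t\ge t_2$, and \eqref{qeq} becomes $|\dot q+\M q/t|\le Ct^{-1-\epsilon}|q|$. It follows that $v\mapsto q(t)$ is an isomorphism from $\mathcal V$ to $\R^N$ for every $t\geq t_2$. The functions $q$ are therefore exactly the solutions of a linear system $\dot q=(-\M/t+\mathscr E(t))q$, with $\mathscr E$ integrable.

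Since $\M$ is diagonalizable, Levinson's theorem \cite[Chapter~1]{E89} applies in the variable $\log t$. It states that, for every eigenpair $(\lambda,e)$ of $\M$, such a system has a solution with $t^\lambda q\to e$.
\end{proof}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{prop:global}, after shifting $u$ and $\widetilde u$ in time we may assume that their data are $z_{\xi^0}+\phi^0$ and $z_{\xi^1}+\phi^1$, with $\phi^k\in C^2_b$, $\|\phi^k\|<\eta_0$, and $\ell(\xi^k)>1/\eta_0$. For $a\in[0,1]$, let $u^a$ be the solution with datum
$$
z_{(1-a)\xi^0+a\xi^1}+(1-a)\phi^0+a\phi^1.
$$
These data lie in $\OO_{\eta_0}$, because $\ell$ is concave, and they are bounded in $C^2_b$. So Proposition~\ref{prop:linas} applies to $u^a$ and $v^a:=\partial_au^a$, uniformly in $a$. The corresponding $X^a$, $Y^a$, and $e^a$ are continuous in $a$, being uniform limits of continuous functions.

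Set $x_a:=-\int_0^aX^{a'}da'$ and $\tau_a:=-\int_0^aY^{a'}da'$. The derivative of $u^a(x+x_a,t+\tau_a)$ with respect to $a$ is $\hat v^a(x+x_a,t+\tau_a)$. Therefore
\begin{equation}\label{homot}
u^a(x+x_a,t+\tau_a)-u(x,t)=\int_0^a\hat v^{a'}(x+x_{a'},t+\tau_{a'})\,da'.
\end{equation}
Taking $a=1$ gives \eqref{rate}.

By \eqref{ut}, for every $\tau\in\R$,
$$
t^{\lambda_1}\|u(t-\tau)-u(t)\|\to\omega\beta_N\|w'\|\,|\tau|.
$$
Since $\lambda_2>\lambda_1$, this proves \eqref{rate1}. A non-zero translation in space changes $u(t)$ by an amount that does not tend to $0$. So $x_0$ is unique, and then $t_0$ is unique by the last formula.

It remains to prove optimality for $N\ge3$. Take $v$ from Lemma~\ref{lem:mode}, with $t_2$ large, and move the origin of time to $t_2+1$. Now let $u^a$ have the datum $u(0)+av(0)$. For small $a$, this datum is admissible and lies in $\OO_{\eta_0}\cap C^2_b$. Formula \eqref{homot} still holds, and $e^0\ne0$. It shows that the centers of the layers of $u^a(\cdot+x_a,t+\tau_a)$ differ from $\xi(t)$ by $o(1)$. Inserting Proposition~\ref{prop:linas}(b) in \eqref{homot} and using dominated convergence, we get
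$$
\Big\|t^{\lambda_2}\big(u^a(\cdot+x_a,t+\tau_a)-u(t)\big)-\sum_i\Big(\int_0^ae_i^{a'}da'\Big)Z_i\Big\|\to0.
$$
The vector $\int_0^ae^{a'}da'$ is not zero for small $a>0$. So $\widetilde u:=u^a$ has the required property.
\end{proof}

\appendix

\section{A potential with logarithmic drift}\label{app}

\begin{proposition}
For $s=1/2$, there is a smooth $W$ satisfying \eqref{W} for which $\chi\ne0$.
\end{proposition}

\begin{proof}
Let $\vartheta:=2\arctan x$ and $J:=d\vartheta/dx=1+\cos\vartheta$. Harmonic extension to the half-plane gives $L\vartheta=\pi\sin\vartheta$ and $Le^{ik\vartheta}=\pi|k|Je^{ik\vartheta}$. For small $a$, define
$$
w_a:=\frac12+\frac{\vartheta+a\sin^2\vartheta}{2\pi},\qquad W_a'(w_a):=-Lw_a=-\frac12(\sin\vartheta-aJ\cos2\vartheta),\qquad W_a(0):=0.
$$
Letting $\vartheta$ range over $\R$, we see that $W_a'$ is smooth and $1$-periodic, vanishes at the integers, and has zero mean. As $W_a$ is close in $C^2$ to $W_0(r)=(1-\cos2\pi r)/(4\pi)$, it satisfies \eqref{W}, and $w_a$ is its layer solution.

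A direct computation gives $\alpha=\pi$, $\gamma=2\pi+O(a^2)$, and
$$
g_0=ag_1+O(a^2),\qquad g_1:=\tfrac12\sin\vartheta-\sin2\vartheta-\tfrac12\sin3\vartheta.
$$
This expansion holds in $L^2(dx)$, because $g_0$ is smooth in $(a,\vartheta)$ and vanishes at $\vartheta=\pm\pi$. Let $\mathcal A:=L/\pi-\cos\vartheta$, which is $\LL/\pi$ at $a=0$. By the spectral gap, $\mathcal A$ is positive and invertible on odd functions, and $\zeta=(a/\pi)\mathcal A^{-1}g_1+o(a)$ in $L^2$.

At $a=0$ we have $f''(w)w'/\alpha=-\gamma w''$ and $w''=-y/(2\pi)$, with $y:=J\sin\vartheta$. Since $\int f''(w)w'=0$ for every $a$, formula \eqref{chi} becomes
$$
\chi=2\gamma\la\zeta,w_0''\ra+o(a)=-\frac{2a}\pi\la\mathcal A^{-1}g_1,y\ra+o(a).
$$
One checks that $\mathcal A\sin\vartheta=\sin\vartheta$ and $g_1=2y-\mathcal A(\sin\vartheta+\sin2\vartheta)$. Using $dx=d\vartheta/J$, we get $\la\mathcal A^{-1}g_1,y\ra=2\la\mathcal A^{-1}y,y\ra-\pi$.

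Now $\la\sin\vartheta,\sin\vartheta\ra=2\pi$ and $\la y,\sin\vartheta\ra=\pi$. So $y=\frac12\sin\vartheta+y'$, where $y'\ne0$ is odd and orthogonal to the eigenfunction $\sin\vartheta$. Hence $\la\mathcal A^{-1}y,y\ra=\pi/2+\la\mathcal A^{-1}y',y'\ra$, and
$$
\chi=-\frac{4a}\pi\la\mathcal A^{-1}y',y'\ra+o(a).
$$
This is not zero for small $a\ne0$.
\end{proof}

\end{document}
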